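\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title{A Dickson theorem for pretorsion theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Facchini, Finocchiaro and Gran characterized the torsion-free subcategories of pretorsion theories by the normality of the reflection and the idempotency of its radical. We show that both requirements can be replaced by one closure property and a weak modular law. This law is automatic in a class of categories that includes quasi-abelian categories, toposes, modular lattices and the category of groups. In these categories a monocoreflective and an epireflective subcategory form a pretorsion theory exactly when each is the orthogonal of the other. Under a mild completeness assumption, we deduce that the pretorsion theories form a complete lattice, and we determine which subcategories occur as subcategories of trivial objects. As an example, the pretorsion theories of the linearly oriented quiver of type $A_n$ are counted by the Genocchi numbers.
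\end{abstract}

\maketitle

\section{Introduction}

Dickson \cite{D} proved that torsion theories in a sufficiently complete abelian category can be recognized by closure properties, or by orthogonality. This is the reason why they can be generated at will and form a complete lattice. The aim of this article is to obtain the same results for the pretorsion theories of \cite{FF,FFG}, in which an arbitrary subcategory $\Z$ of trivial objects takes the place of the zero object.

Our starting point is the characterization theorem of Facchini, Finocchiaro and Gran \cite[Proposition 4.5]{FFG}. It says that a reflective subcategory $\F\supseteq\Z$ is torsion-free if and only if the units of the reflection have $\Z$-prekernels, the units are $\Z$-precokernels, and the resulting radical is idempotent. The last two conditions amount to checking the defining exact sequences object by object. Mantovani and Messora \cite{MM} have since found alternatives to idempotency, but their characterizations of torsion-free subcategories still assume that the units are $\Z$-precokernels. This assumption is a real restriction even for modules over a finite-dimensional algebra (see \ref{ex:A2}). Gran and Janelidze \cite{GJ} express exactness by asking that two naturality squares be a pullback and a pushout at every object. For abelian categories, methods for constructing pretorsion theories are given in \cite{CF,CFY}.

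We remove both the normality and the idempotency assumptions. Say that $\F$ is \emph{closed under $\Z$-preextensions} if it contains the domain of every morphism whose codomain and $\Z$-prekernel are in $\F$. Theorem \ref{thm:general} characterizes torsion-free subcategories in an arbitrary category by this property and a weak modular law. We then introduce \emph{modular} categories, where the law always holds. Quasi-abelian categories, toposes, quasitoposes, modular lattices, the category of groups, and the opposites of all these, are modular. In a modular category, with no hypothesis on $\Z$, the following statements hold.

\begin{enumerate}
\item A subcategory $\F\supseteq\Z$ is torsion-free with trivial objects $\Z$ if and only if $\F$ is epireflective, $\Z$ is monocoreflective in $\F$, and $\F$ is closed under $\Z$-preextensions (Theorem \ref{thm:onesided}).
\item A monocoreflective $\T$ and an epireflective $\F$ form a pretorsion theory if and only if each is the orthogonal of the other with respect to $\T\cap\F$ (Theorem \ref{thm:twosided}).
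\end{enumerate}
If the category also has intersections and cointersections, we obtain two further results.
\begin{enumerate}
\setcounter{enumi}{2}
\item Every such pair $(\T,\F)$ for which all morphisms from $\T$ to $\F$ are trivial can be enlarged to a pretorsion theory with the same trivial objects. This determines all possible subcategories of trivial objects (Theorem \ref{thm:completion} and Corollary \ref{cor:trivial}).
\item All pretorsion theories, with $\Z$ allowed to vary, form a complete lattice (Theorem \ref{thm:lattice}).
\end{enumerate}

To our knowledge, (1)--(4) are new already for abelian categories. They lead to a classification of the pretorsion theories in abelian length categories. For the linearly oriented quiver with $n=1,2,3,\dots$ vertices there are $3,17,155,2073,\dots$ of them (Theorem \ref{thm:genocchi}). Some hypothesis on the category is needed: (1) and (2) hold throughout a variety of lattices only when all its members are modular (Proposition \ref{prop:sharp}).

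\section{Basic facts and definitions}

All subcategories are full, replete and non-empty. We work relative to a universe, so that we may speak of the ordered set of subcategories of a category.

Let $\Z$ be a subcategory of a category $\C$. A morphism is \emph{$\Z$-trivial}, or just \emph{trivial}, when it factors through an object of $\Z$. A \emph{$\Z$-prekernel} of $g\colon A\to B$ is a morphism $k\colon K\to A$ such that $gk$ is trivial and every $\lambda$ with $g\lambda$ trivial factors uniquely through $k$. It is necessarily a monomorphism. The dual notion is that of \emph{$\Z$-precokernel}. A sequence $K\xrightarrow{k}A\xrightarrow{g}B$ is \emph{$\Z$-preexact} when $k$ is a $\Z$-prekernel of $g$ and $g$ is a $\Z$-precokernel of $k$. A subcategory is \emph{closed under $\Z$-extensions} when it contains the middle term of each such sequence whose ends it contains. We shall use \cite[Lemma 4.4]{FFG}: a $\Z$-precokernel that has a $\Z$-prekernel forms a $\Z$-preexact sequence with it.

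\begin{definition}[\cite{FF,FFG}]
A pair $(\T,\F)$ of subcategories of $\C$, with $\Z=\T\cap\F$, is a \emph{pretorsion theory} if:
\begin{enumerate}
\item all morphisms from objects of $\T$ to objects of $\F$ are $\Z$-trivial;
\item each object $A$ fits in a $\Z$-preexact sequence $T\to A\to F$ with $T\in\T$ and $F\in\F$.
\end{enumerate}
In this case we call $\F$ a \emph{$\Z$-torsion-free} subcategory.
\end{definition}

For an epireflective subcategory $\F$, we write $\eta_A\colon A\to f(A)$ for the unit. For a monocoreflective subcategory $\T$, we write $\varepsilon_A\colon t(A)\to A$ for the counit. Primes and indices on $\T,\F$ are passed on to $t,f$. Reflective and coreflective subcategories are closed under retracts. We say that $\F$ is \emph{$\Z$-normal epireflective} if $\Z\subseteq\F$ and each $\eta_A$ is a $\Z$-precokernel.

\begin{proposition}[{\cite[2.7, 3.3, 3.4, 3.6, 3.10, 4.2]{FFG}}]\label{prop:known}
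Let $(\T,\F)$ be a pretorsion theory and $\Z=\T\cap\F$.
\begin{enumerate}
\item[(a)] $\T$ is monocoreflective, $\F$ is epireflective, and $t(A)\xrightarrow{\varepsilon_A}A\xrightarrow{\eta_A}f(A)$ is $\Z$-preexact for all $A$.
\item[(b)] An object lies in $\T$ if and only if all its morphisms to objects of $\F$ are trivial, and dually.
\item[(c)] $f(\T)\subseteq\Z$ and $t(\F)\subseteq\Z$. There is a natural transformation $\zeta\colon ft\to tf$ determined by $\zeta_A\eta_{t(A)}=t(\eta_A)$.
\item[(d)] $\T$ and $\F$ are closed under $\Z$-extensions.
\end{enumerate}
\end{proposition}

The next lemma is elementary. Its first assertion is \cite[Lemma 3.5]{FFG}, and versions of the others appear in \cite{MM,GJ}.

\begin{lemma}\label{lem:basic}
Let $\Z\subseteq\F$, where $\F$ is epireflective and $\Z$ is closed under retracts.
\begin{enumerate}
\item[(a)] $\eta_X$ is trivial if and only if $f(X)\in\Z$. In this case, a morphism with domain $X$ is trivial if and only if it factors through $\eta_X$, and the $\Z$-precokernels of $h\colon X\to A$ are the pushouts of $\eta_X$ along $h$.
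\item[(b)] Let $m\colon W\to Y$ be a $\Z$-prekernel of $1_Y$. Then $W\in\Z$, a morphism with codomain $Y$ is trivial if and only if it factors through $m$, and the $\Z$-prekernels of $g\colon A\to Y$ are the pullbacks of $m$ along $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every morphism from $X$ to an object of $\Z$ factors through $\eta_X$, hence so does every trivial morphism with domain $X$. If $\eta_X=\beta\alpha$ is a factorization through $Z\in\Z$, write $\alpha=\gamma\eta_X$. Then $\beta\gamma=1$, so $f(X)$ is a retract of $Z$. The converse is clear. If $f(X)\in\Z$, a cocone under $(h,\eta_X)$ is the same thing as a morphism $\mu$ with $\mu h$ trivial, because $\eta_X$ is an epimorphism. This gives the last assertion.

(b) Write $m=\beta\alpha$ through $Z\in\Z$. Since $\beta$ is trivial, $\beta=m\gamma$ for some $\gamma$. Then $\gamma\alpha=1$, so $W\in\Z$. The rest is dual to (a).
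\end{proof}

\begin{lemma}\label{lem:near}
Let $\T$ be monocoreflective, $\F$ epireflective and $\Z=\T\cap\F$. All morphisms from an object $X$ to objects of $\F$ are trivial if and only if $f(X)\in\T$. All morphisms from objects of $\T$ to $X$ are trivial if and only if $t(X)\in\F$. In particular, Axiom {\rm(1)} is equivalent to $f(\T)\subseteq\T$, and also to $t(\F)\subseteq\F$.
\end{lemma}

\begin{proof}
The morphisms from $X$ to objects of $\F$ all factor through $\eta_X$, which is one of them. As $\Z$ is closed under retracts, Lemma \ref{lem:basic}(a) gives the first statement. The second is dual.
\end{proof}

\section{Torsion-free subcategories in arbitrary categories}

In this section $\C$ is any category and $\Z\subseteq\F$ are subcategories, with $\Z$ closed under retracts.

\begin{definition}
The pair $(\Z,\F)$ is \emph{admissible} if $\F$ is epireflective and each unit $\eta_A$ has a $\Z$-prekernel $\kappa_A\colon k(A)\to A$. We say that $\F$ is \emph{closed under $\Z$-preextensions} if $X\in\F$ whenever some morphism $X\to F$ has a $\Z$-prekernel $K\to X$ with $F,K\in\F$.
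\end{definition}

Let $(\Z,\F)$ be admissible. Suppose that, for an object $A$, the pushout $b(A)$ in the diagram
\[
\xymatrix{
k(A)\ar[r]^{\eta_{k(A)}}\ar[d]_{\kappa_A} & fk(A)\ar[d]_{j_A}\ar[dr]^{f(\kappa_A)} & \\
A\ar[r]_{u_A} & b(A)\ar[r]_{g_A} & f(A)
}
\]
exists. Here $g_A$ is defined by $g_Au_A=\eta_A$ and $g_Aj_A=f(\kappa_A)$. Both $u_A$ and $g_A$ are epimorphisms. Moreover $g_Aj_A$ is trivial. Indeed, write $\eta_A\kappa_A=\beta\alpha$ through an object of $\Z$, and $\alpha=\alpha'\eta_{k(A)}$. Then $f(\kappa_A)=\beta\alpha'$.

\begin{definition}
An admissible pair $(\Z,\F)$ is \emph{modular} if, for every $A$, the pushout $b(A)$ exists and $j_A$ is a $\Z$-prekernel of $g_A$.

It is \emph{weakly modular} if, for every $A$, the pushout $b(A)$ exists and $g_A$ has a $\Z$-prekernel $k'(A)\to b(A)$ such that $k'(A)\in\F$, and such that $k'(A)\in\Z$ implies $fk(A)\in\Z$.
\end{definition}

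A modular pair is weakly modular, with $k'(A)=fk(A)$.

\begin{theorem}\label{thm:general}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\F$ is $\Z$-torsion-free.
\item[(b)] $(\Z,\F)$ is admissible and weakly modular, and $\F$ is closed under $\Z$-preextensions.
\item[(c)] $(\Z,\F)$ is admissible and weakly modular, and $\F$ is $\Z$-normal epireflective and closed under $\Z$-extensions.
\end{enumerate}
When they hold, the torsion subcategory is $\{X\mid f(X)\in\Z\}$, and $(\Z,\F)$ is modular if and only if $\zeta\colon ft\to tf$ is an isomorphism.
\end{theorem}

\begin{proof}
(a)${}\Rightarrow{}$(b) and (c). Let $(\T,\F)$ be a pretorsion theory with $\T\cap\F=\Z$. By Proposition \ref{prop:known}, the pair $(\Z,\F)$ is admissible with $\kappa_A=\varepsilon_A$, and $\F$ is $\Z$-normal epireflective and closed under $\Z$-extensions. Since $ft(A)\in\Z$ and $\eta_A$ is a $\Z$-precokernel of $\varepsilon_A$, Lemma \ref{lem:basic}(a) allows us to take $b(A)=f(A)$, $g_A=1$ and $j_A=f(\varepsilon_A)$. A $\Z$-prekernel of $g_A$ is then $\varepsilon_{f(A)}\colon tf(A)\to f(A)$. Both $tf(A)$ and $ft(A)$ lie in $\Z$, so the pair is weakly modular. Furthermore,
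\[
\varepsilon_{f(A)}\zeta_A\eta_{t(A)}=\varepsilon_{f(A)}t(\eta_A)=\eta_A\varepsilon_A=j_A\eta_{t(A)},
\]
whence $j_A=\varepsilon_{f(A)}\zeta_A$. Thus $j_A$ is a $\Z$-prekernel of $g_A$ exactly when $\zeta_A$ is invertible.

Now let $g\colon X\to F$ have a $\Z$-prekernel $k\colon K\to X$, with $F,K\in\F$. For any $\lambda\colon T\to X$ with $T\in\T$, the morphism $g\lambda$ is trivial. Hence $\lambda$ factors through a morphism $T\to K$, which is trivial too. By Proposition \ref{prop:known}(b), $X\in\F$.

\smallskip
(b) or (c)${}\Rightarrow{}$(a). We first show that $b(A)\in\F$ for every $A$. Under (b) this is immediate, because $k'(A)$ and $f(A)$ are in $\F$.

Under (c), $\eta_A$ is a $\Z$-precokernel of $\kappa_A$. If $hj_A$ is trivial, so is $hu_A\kappa_A=hj_A\eta_{k(A)}$. Hence $hu_A=h'\eta_A=h'g_Au_A$ for some $h'$, and $h=h'g_A$. As $g_A$ is an epimorphism and $g_Aj_A$ is trivial, $g_A$ is a $\Z$-precokernel of $j_A$. Therefore $k'(A)\to b(A)\to f(A)$ is $\Z$-preexact, and again $b(A)\in\F$.

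It follows that $u_A=s\eta_A$ for some $s\colon f(A)\to b(A)$. From $g_As\eta_A=\eta_A$ and $sg_Au_A=u_A$ we see that $g_A$ is an isomorphism. So $k'(A)\to b(A)$ is a $\Z$-prekernel of the identity, and $k'(A)\in\Z$ by Lemma \ref{lem:basic}(b). Weak modularity gives $fk(A)\in\Z$. By Lemma \ref{lem:basic}(a), $u_A$ is a $\Z$-precokernel of $\kappa_A$, and hence so is $\eta_A=g_Au_A$.

Set $\T=\{X\mid f(X)\in\Z\}$. We have shown that $k(A)\to A\to f(A)$ is $\Z$-preexact with $k(A)\in\T$. Clearly $\T\cap\F=\Z$. A morphism from $T\in\T$ to an object of $\F$ factors through $f(T)\in\Z$. Thus $(\T,\F)$ is a pretorsion theory. Its torsion subcategory is the only possible one, by Proposition \ref{prop:known}(b) and Lemma \ref{lem:near}.
\end{proof}

\section{Modular categories}

Suppose that $\C$ has pullbacks of monomorphisms and pushouts of epimorphisms, along arbitrary morphisms. A \emph{configuration} on an object $A$ is a pullback rectangle, as on the left below, in which $p$ and $e$ are epimorphisms and $m$ is a monomorphism.
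\[
\xymatrix{
K\ar[r]^e\ar[d]_k & L\ar[r]^{e'} & W\ar[d]^m\\
A\ar[rr]_p && V
}
\qquad\qquad
\xymatrix{
K\ar[r]^e\ar[d]_k & L\ar[r]^{e'}\ar[d]^j & W\ar[d]^m\\
A\ar[r]_u & B\ar[r]_g & V
}
\]
The configuration is \emph{invariant} if every automorphism of $A$ extends to an automorphism of the left-hand diagram. The pushout $B$ of $k$ and $e$ gives the diagram on the right, where $gu=p$.

\begin{definition}
The category $\C$ is \emph{modular} if, for every invariant configuration, $j$ is a pullback of $m$ along $g$.
\end{definition}

The name refers to Dedekind's modular law, and not to other uses of the word in category theory. Recall that an additive category with kernels and cokernels is \emph{quasi-abelian} if kernels are stable under pushout and cokernels are stable under pullback.

\begin{proposition}\label{prop:examples}
The following categories, and their opposites, are modular:
\begin{enumerate}
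\item[(a)] modular lattices;
\item[(b)] quasi-abelian categories, in particular abelian categories;
\item[(c)] categories with pullbacks and pushouts in which pushouts are stable under pullback, in particular toposes, quasitoposes, and the category of endomappings of finite sets;
\item[(d)] the category of groups and the category of finite groups.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m'\colon P\to B$ be the pullback of $m$ along $g$. Invariance is needed only in (d).

(a) Here $K=A\wedge W\le L\le W$, so $P=(A\vee L)\wedge W=L\vee(A\wedge W)=L$. The opposite of a modular lattice is modular.

(b) In a quasi-abelian category, if a composite $vw$ is a kernel, then so is $w$ \cite[Propositions 2.16 and 4.4]{Bu}. The morphism $\binom{k}{e'e}\colon K\to A\oplus W$ is the kernel of $(p,-m)$, and it is the composite of $\binom{k}{-e}\colon K\to A\oplus L$ with $1\oplus(-e')$. Thus $\binom{k}{-e}$ is the kernel of its cokernel $(u,j)\colon A\oplus L\to B$.

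The pullback of $m'$ along $(u,j)$ is the pullback of $m$ along $(p,me')$. This is $k\oplus1\colon K\oplus L\to A\oplus L$, since $px+me'y$ factors through $m$ if and only if $x$ factors through $k$. The other projection $\pi\colon K\oplus L\to P$ is a pullback of $(u,j)$. It is therefore a cokernel, and its kernel is $\binom{1}{-e}\colon K\to K\oplus L$. But $(e,1)\colon K\oplus L\to L$ is also a cokernel of $\binom{1}{-e}$. So the restriction $c\colon L\to P$ of $\pi$ is an isomorphism, and $m'c=j$. The opposite of a quasi-abelian category is quasi-abelian.

(c) Pull the pushout square back along $m'$. The vertex $A$ becomes $A\times_VW=K$. The vertices $K$ and $L$ are unchanged, because their morphisms to $B$ factor through the monomorphism $m'$. Hence $P$ is the pushout of $e$ along $1_K$, that is, $P\cong L$.

A configuration in the opposite category consists of a monomorphism $V\to A$, an epimorphism $V\to W$, their pushout $K$, and a subobject $L$ of $K$ through which $W\to K$ factors. We must show that $L$ is the pushout of $V\to W$ and $V\to A\times_KL$. This follows by pulling the given pushout square back along $L\to K$.

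(d) In both categories monomorphisms are injective and epimorphisms are surjective. So $K=p^{-1}(W)$ and $L=K/N$, with $N=\ker e\subseteq\ker p$. Invariance under inner automorphisms shows that $N$ is normal in $A$. Therefore $B=A/N$ and $g^{-1}(W)=K/N=L$.

In the opposite situation described in (c), the kernel $N$ of $V\to W$ is normal in $A$ for the same reason. Then $K=A/N$ and $L=(A\times_KL)/N$, which is the required pushout.
\end{proof}

\begin{theorem}\label{thm:onesided}
Let $\Z\subseteq\F$ be subcategories of a modular category $\C$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\F$ is $\Z$-torsion-free.
\item[(b)] $\F$ is epireflective in $\C$ and closed under $\Z$-preextensions, and $\Z$ is monocoreflective in $\F$.
\item[(c)] $\F$ is $\Z$-normal epireflective in $\C$ and closed under $\Z$-extensions, and $\Z$ is monocoreflective in $\F$.
\end{enumerate}
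Moreover, $\zeta\colon ft\to tf$ is an isomorphism for every pretorsion theory in $\C$.
\end{theorem}

\begin{proof}
Under (a), the inclusion $t(\F)\subseteq\Z$ shows that $\Z$ is monocoreflective in $\F$. So in all three cases $\F$ is epireflective and $\Z$ is monocoreflective in $\F$, and then $\Z$ is closed under retracts. By Theorem \ref{thm:general}, it suffices to deduce that $(\Z,\F)$ is admissible and modular.

Fix $A$, and let $m\colon W\to f(A)$ be the coreflection of $f(A)$ in $\Z$. It is a monomorphism in $\C$, because the inclusion of $\F$ is a right adjoint. Every trivial morphism to $f(A)$ factors through it. Hence $m$ is a $\Z$-prekernel of the identity. By Lemma \ref{lem:basic}(b), its pullback $\kappa_A\colon k(A)\to A$ along $\eta_A$ is a $\Z$-prekernel of $\eta_A$, so the pair is admissible.

Since $W\in\F$, the projection $k(A)\to W$ can be written as $e'\eta_{k(A)}$. We obtain a configuration on $A$ with $p=\eta_A$ and $e=\eta_{k(A)}$. An automorphism of $A$ induces, in turn, automorphisms of $f(A)$, $W$, $k(A)$ and $fk(A)$. These commute with $p$, $m$, $\kappa_A$, $e$ and $e'e$ by construction, and with $e'$ because $e$ is an epimorphism. Thus the configuration is invariant. Consequently $j_A$ is a pullback of $m$ along $g_A$, that is, a $\Z$-prekernel of $g_A$.
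\end{proof}

The dual of Theorem \ref{thm:onesided} characterizes torsion subcategories whenever $\C^{\rm op}$ is modular. In particular it applies to all the categories of Proposition \ref{prop:examples}.

\begin{definition}
Let $\T$ be monocoreflective and $\F$ epireflective. We say that $\T$ is \emph{$\F$-saturated} if $X\in\T\Leftrightarrow f(X)\in\T$ for every $X$. Dually, $\F$ is \emph{$\T$-saturated} if $X\in\F\Leftrightarrow t(X)\in\F$ for every $X$.
\end{definition}

\begin{theorem}\label{thm:twosided}
Let $\C$ be a modular category, $\T$ a monocoreflective subcategory, $\F$ an epireflective subcategory, and $\Z=\T\cap\F$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $(\T,\F)$ is a pretorsion theory.
\item[(b)] $\T$ consists of the objects all of whose morphisms to objects of $\F$ are $\Z$-trivial, and $\F$ consists of the objects all of whose morphisms from objects of $\T$ are $\Z$-trivial.
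\item[(c)] $\T$ is $\F$-saturated and $\F$ is $\T$-saturated.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)${}\Rightarrow{}$(b) is Proposition \ref{prop:known}(b), and (b)${}\Leftrightarrow{}$(c) is Lemma \ref{lem:near}.

(c)${}\Rightarrow{}$(a). We have $t(\F)\subseteq\Z$, so $\Z$ is monocoreflective in $\F$. Let $g\colon X\to F$ have a $\Z$-prekernel $k\colon K\to X$, with $F,K\in\F$. For any $\lambda\colon T\to X$ with $T\in\T$, the composite $g\lambda$ is trivial by (b). Hence $\lambda$ factors through a morphism $T\to K$, and so is trivial. By (b), $X\in\F$. Thus $\F$ is closed under $\Z$-preextensions. By Theorems \ref{thm:onesided} and \ref{thm:general}, $\F$ is $\Z$-torsion-free, with torsion subcategory $\{X\mid f(X)\in\Z\}=\T$.
\end{proof}

\section{Existence results. The lattice of pretorsion theories.}

Throughout this section $\C$ is a modular category satisfying the following self-dual condition.
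\begin{enumerate}
\item[(I)] $\C$ is well-powered and co-well-powered, every set of monomorphisms with a common codomain has a wide pullback, and every set of epimorphisms with a common domain has a wide pushout.
\end{enumerate}
Examples are Grothendieck categories, essentially small abelian length categories, Grothendieck toposes, complete modular lattices, groups and finite groups.

For a class $S$ of epimorphisms, let $\Inj S$ consist of the objects $Y$ such that, for each $s\colon A\to A'$ in $S$, every morphism $A\to Y$ factors through $s$. The following fact is standard. We include a proof because we do not assume that products exist.

\begin{lemma}\label{lem:inj}
The epireflective subcategories of $\C$ are the subcategories of the form $\Inj S$. Hence any intersection of epireflective subcategories is epireflective. Dually, any intersection of monocoreflective subcategories is monocoreflective.
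\end{lemma}

\begin{proof}
If $\F$ is epireflective, then $\F=\Inj\{\eta_X\mid X\in\C\}$, since an epimorphism with a left inverse is invertible.

Conversely, fix $S$ and an object $X$. Call an epimorphism with domain $X$ \emph{good} if all morphisms from $X$ to objects of $\Inj S$ factor through it. The wide pushout $r\colon X\to R$ of a set of representatives of the good epimorphisms is good. Let $s\colon A\to A'$ be in $S$, let $a\colon A\to R$ be any morphism, and form the pushout $s'a=a's$. Every morphism from $R$ to an object of $\Inj S$ factors through the epimorphism $s'$, so $s'r$ is good. Hence $r=vs'r$ for some $v$, so that $vs'=1$ and $a=va's$. This proves that $R\in\Inj S$, and $r$ is the reflection of $X$.
\end{proof}

\begin{lemma}\label{lem:sat}
Let $\T$ be monocoreflective and $\F$ epireflective.
\begin{enumerate}
\item[(a)] If $\F$ is $\T$-saturated, it is $\T'$-saturated for every monocoreflective $\T'\supseteq\T$. Intersections of $\T$-saturated subcategories are $\T$-saturated.
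\item[(b)] Suppose that $(\T,\F)$ satisfies Axiom {\rm(1)}, and let $\Z=\T\cap\F$. Then $\F'=\{X\mid t(X)\in\Z\}$ is epireflective and $\T$-saturated, $\F\subseteq\F'$, $\T\cap\F'=\Z$, and $(\T,\F')$ satisfies Axiom {\rm(1)}.
\end{enumerate}
The dual statements also hold.
\end{lemma}

\begin{proof}
(a) Since $tt'(X)\cong t(X)$, we have
\[
X\in\F\iff t(X)\in\F\iff tt'(X)\in\F\iff t'(X)\in\F.
\]
The second assertion is clear from Lemma \ref{lem:inj}.

(b) By Lemma \ref{lem:near}, $X\in\F'$ if and only if every morphism $T\to X$ with $T\in\T$ is trivial. In particular $\F\subseteq\F'$. Since $f(T)\in\Z$, such a morphism is trivial if and only if it factors through $\eta_T$. Thus $\F'=\Inj\{\eta_T\mid T\in\T\}$ is epireflective. As $t$ is isomorphic to the identity on $\T$, we get that $\T\cap\F'=\Z$ and that $\F'$ is $\T$-saturated. Axiom (1) for $(\T,\F')$ follows.

The proofs use only (I) and the existence of pullbacks of monomorphisms and pushouts of epimorphisms, so they dualize.
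\end{proof}

We order pretorsion theories by setting $(\T,\F)\le(\T',\F')$ if $\T\subseteq\T'$ and $\F\supseteq\F'$.

\begin{theorem}\label{thm:completion}
Let $\T$ be monocoreflective, $\F$ epireflective and $\Z=\T\cap\F$, and suppose that all morphisms from objects of $\T$ to objects of $\F$ are $\Z$-trivial. Set
\[
\F'=\{X\mid t(X)\in\Z\},\qquad \T'=\{X\mid f'(X)\in\Z\}.
\]
Then $(\T',\F')$ is a pretorsion theory with $\T\subseteq\T'$, $\F\subseteq\F'$ and $\T'\cap\F'=\Z$. It is the least pretorsion theory with these three properties.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:sat}(b) to $(\T,\F)$, and then its dual to $(\T,\F')$. We find that $\F'\supseteq\F$ is epireflective and $\T$-saturated, that $\T'\supseteq\T$ is monocoreflective and $\F'$-saturated, and that $\T'\cap\F'=\Z$. By Lemma \ref{lem:sat}(a), $\F'$ is $\T'$-saturated. So $(\T',\F')$ is a pretorsion theory by Theorem \ref{thm:twosided}.

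Let $(\T'',\F'')$ be another pretorsion theory with the three properties. If $X\in\F''$, then $t''(X)\in\Z\subseteq\T$, so $t(X)\cong tt''(X)\cong t''(X)\in\Z$. Hence $\F''\subseteq\F'$. If $X\in\T'$, then $f'(X)\in\Z\subseteq\F''$, so $f''(X)\cong f''f'(X)\cong f'(X)\in\Z$. Hence $\T'\subseteq\T''$.
\end{proof}

By Lemma \ref{lem:inj}, every subcategory $\Z$ is contained in a smallest monocoreflective subcategory $\Z^{t}$ and in a smallest epireflective subcategory $\Z^{f}$. Recall that a category is \emph{balanced} if every morphism that is both a monomorphism and an epimorphism is invertible.

\begin{corollary}\label{cor:trivial}
A subcategory $\Z$ is the subcategory of trivial objects of some pretorsion theory if and only if it is closed under retracts and every morphism from an object of $\Z^t$ to an object of $\Z^f$ is $\Z$-trivial. If $\C$ is balanced, this happens if and only if $\Z=\Z^t\cap\Z^f$.
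\end{corollary}

\begin{proof}
If $\Z=\T\cap\F$ for a pretorsion theory $(\T,\F)$, then $\Z^t\subseteq\T$ and $\Z^f\subseteq\F$. So all the stated conditions are necessary.

Conversely, assume the first condition. The identity of an object of $\Z^t\cap\Z^f$ is $\Z$-trivial, so $\Z^t\cap\Z^f=\Z$. Now apply Theorem \ref{thm:completion} to $(\Z^t,\Z^f)$.

If $\C$ is balanced, Axiom (1) holds for every monocoreflective $\T$ and epireflective $\F$. Indeed, for $T\in\T$ the epimorphism $\eta_T$ factors through the monomorphism $\varepsilon_{f(T)}$, which is therefore invertible. Thus $f(\T)\subseteq\T$, and Lemma \ref{lem:near} applies. So Theorem \ref{thm:completion} can be used as soon as $\Z=\Z^t\cap\Z^f$.
\end{proof}

In a Grothendieck category, $\Z^t$ consists of the quotients of coproducts of objects of $\Z$, and $\Z^f$ consists of the subobjects of products of objects of $\Z$. Hence $\Z$ occurs if and only if it contains the image of every morphism from a coproduct of its objects to a product of its objects. In an abelian length category the same holds with finite direct sums.

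\begin{theorem}\label{thm:lattice}
The pretorsion theories in $\C$ form a complete lattice. The meet of a family $(\T_i,\F_i)$ has torsion subcategory $\bigcap_i\T_i$, and the join has torsion-free subcategory $\bigcap_i\F_i$. For every $\Z$, the pretorsion theories with trivial objects $\Z$ are closed under non-empty meets and joins.
\end{theorem}

\begin{proof}
Let $\T=\bigcap_i\T_i$. Let $\F$ be the intersection of all $\T$-saturated epireflective subcategories that contain every $\F_i$; the category $\C$ itself is one of them. Then $\T$ is monocoreflective, and $\F$ is epireflective and $\T$-saturated. Each $\T_i$ is $\F_i$-saturated, hence $\F$-saturated by the dual of Lemma \ref{lem:sat}(a). So $\T$ is $\F$-saturated. By Theorem \ref{thm:twosided}, $(\T,\F)$ is a pretorsion theory, and it is a lower bound of the family.

If $(\T'',\F'')$ is any lower bound, then $\T''\subseteq\T$. So $\F''$ is $\T$-saturated by Lemma \ref{lem:sat}(a), and it contains every $\F_i$. Therefore $\F\subseteq\F''$, and $(\T,\F)$ is the meet.

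Suppose that the family is non-empty and that $\T_i\cap\F_i=\Z$ for all $i$. Then $\T\cap\F_i=\Z$, and $(\T,\F_i)$ satisfies Axiom (1). By Lemma \ref{lem:sat}(b), the subcategory $\F'=\{X\mid t(X)\in\Z\}$ is epireflective and $\T$-saturated, and contains every $\F_i$. So $\F\subseteq\F'$ and $\Z\subseteq\T\cap\F\subseteq\T\cap\F'=\Z$.

Condition (c) of Theorem \ref{thm:twosided} is self-dual, and so are Lemmas \ref{lem:inj} and \ref{lem:sat}. The statements on joins therefore follow by duality.
\end{proof}

\section{Examples}

\subsection{Abelian length categories}
Let $\C$ be an essentially small abelian category in which all objects have finite length. Its monocoreflective subcategories are those closed under quotients and finite direct sums, and dually (see, for instance, \cite[Section 2]{CFY}).

\begin{proposition}\label{prop:length}
Let $\T$ be closed under quotients and finite direct sums, and let $\F$ be closed under subobjects and finite direct sums. Then $(\T,\F)$ is a pretorsion theory if and only if the following two conditions hold.
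\begin{enumerate}
\item[(a)] If $X\notin\T$ and all proper quotients of $X$ are in $\T$, then $X\in\F$.
\item[(b)] If $X\notin\F$ and all proper subobjects of $X$ are in $\F$, then $X\in\T$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:twosided} and duality, it is enough to show that (a) holds if and only if $\T$ is $\F$-saturated. If $\T$ is $\F$-saturated and $X$ is as in (a), then $f(X)\notin\T$. So $f(X)$ is not a proper quotient of $X$, and $X\in\F$.

Conversely, assume (a). Certainly $X\in\T$ implies $f(X)\in\T$. If $X\notin\T$, choose a quotient $Y\notin\T$ of $X$ of minimal length. Then $Y\in\F$, so $Y$ is a quotient of $f(X)$. Hence $f(X)\notin\T$.
\end{proof}

Notice that the objects $X$ occurring in (a) and (b) are indecomposable.

\subsection{The linearly oriented quiver of type $A_n$}
Let $\Lambda_n$ be the path algebra of $1\to2\to\dots\to n$ over a field, and let $\md\Lambda_n$ be its category of finite-dimensional modules. The \emph{Genocchi numbers} $g_1,g_2,\ldots=1,1,3,17,155,\dots$ are defined by $\sum_{n\ge1}g_nx^{2n}/(2n)!=x\tan(x/2)$. The \emph{Gandhi polynomials} are defined by $G_1(x)=x^2$ and $G_{n+1}(x)=x^2\bigl(G_n(x+1)-G_n(x)\bigr)$. Carlitz \cite{Ca} and Riordan and Stein \cite{RS} proved that $G_n(1)=g_{n+1}$.

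\begin{theorem}\label{thm:genocchi}
There are exactly $g_{n+2}$ pretorsion theories in $\md\Lambda_n$.
\end{theorem}

\begin{proof}
The indecomposable modules are the uniserial modules $M_{ij}$, $1\le i\le j\le n$, with composition factors $S_i,\dots,S_j$ from top to socle. Call $M_{ii},M_{i,i+1},\dots,M_{in}$ the $i$-th \emph{row}, and $M_{jj},M_{j-1,j},\dots,M_{1j}$ the $j$-th \emph{column}, in these orders. The non-zero proper quotients of $M_{ij}$ are the modules preceding it in its row. Its non-zero proper submodules are those preceding it in its column.

An epimorphism from a finite direct sum onto a uniserial module is surjective on some summand, and dually. So a monocoreflective $\T$ amounts to a choice of an initial segment, possibly empty, in each row. An epireflective $\F$ amounts to such a choice in each column. By Proposition \ref{prop:length}, $(\T,\F)$ is a pretorsion theory if and only if:
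\begin{enumerate}
\item[(R)] in each row, the first module outside $\T$, if there is one, is in $\F$;
\item[(C)] in each column, the first module outside $\F$, if there is one, is in $\T$.
\end{enumerate}

Call a row \emph{open} if it is contained in $\T$. Give weight $x^r$ to a pretorsion theory with $r$ open rows. Let $P_n(x)$ be the sum of the weights, with $P_0=1$.

Deleting the last column turns a solution of (R) and (C) for $n$ into one for $n-1$. Fix a solution for $n-1$ with $r$ open rows, and let us count its extensions. If $i<n$ and row $i$ is not open, then $M_{in}\notin\T$, and (R) imposes nothing on $M_{in}$. Call the other $r+1$ modules of column $n$ \emph{free}. A free module is either in $\T$, in which case its row is open, or outside $\T$, in which case (R) requires it to be in $\F$. By (C), the first module of column $n$ outside $\F$ has to be free.

If the whole column is in $\F$, the choices for the free modules contribute $(x+1)^{r+1}$. If the first module outside $\F$ is the $l$-th free module, then it and all later free modules are in $\T$, while the earlier ones are unrestricted. This contributes $(x+1)^{l-1}x^{r+2-l}$. The total weight of the extensions is therefore
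\[
\sum_{l=1}^{r+2}(x+1)^{l-1}x^{r+2-l}=(x+1)^{r+2}-x^{r+2}.
\]
It follows that $P_n(x)=(x+1)^2P_{n-1}(x+1)-x^2P_{n-1}(x)$. By induction $x^2P_n(x)=G_{n+1}(x)$, and so $P_n(1)=g_{n+2}$.
\end{proof}

Marking the first modules in (R) and (C) with arrows produces an alternative tableau of staircase shape, in the sense of Viennot. The connection between these tableaux and the Genocchi numbers is known \cite{JV}. What is new here is that they classify pretorsion theories.

\subsection{Closure under $\Z$-extensions is not enough}\label{ex:A2}
In Theorem \ref{thm:onesided}(b) one cannot replace preextensions by extensions. In $\md\Lambda_2$, let $\F$ consist of the semisimple modules and $\Z$ of the direct sums of copies of $S_2$. Then $\F$ is epireflective and $\Z$ is monocoreflective in $\F$.

Let $K\to X\to F$ be $\Z$-preexact with $K,F\in\F$, and let $K_1$ be the $S_1$-isotypic component of $K$. A morphism with domain $K$ is trivial if and only if it vanishes on $K_1$, so $F\cong X/K_1$. Since $S_1$ is injective, $X\cong K_1\oplus F\in\F$. Thus $\F$ is closed under $\Z$-extensions.

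However, the unit $M_{12}\to S_1$ has $\Z$-prekernel $S_2\to M_{12}$, and $M_{12}\notin\F$. So $\F$ is not closed under $\Z$-preextensions. By Theorem \ref{thm:onesided}, it is neither $\Z$-torsion-free nor $\Z$-normal epireflective.

\subsection{Lattices}
By Theorem \ref{thm:twosided}, the pretorsion theories in a modular lattice correspond to the pairs consisting of an interior operator $t$ and a closure operator $f$ such that, for all $x$,
\[
t(x)=x\iff tf(x)=f(x),\qquad f(x)=x\iff ft(x)=t(x).
\]
The case of finite chains was settled in \cite[Section 6.4]{FFG}. Modularity cannot be relaxed to any weaker set of lattice identities.

\begin{proposition}\label{prop:sharp}
Let $\mathcal V$ be a variety of lattices. The equivalences of Theorem {\rm\ref{thm:onesided}} hold in all members of $\mathcal V$ if and only if all members of $\mathcal V$ are modular. The same is true for Theorem {\rm\ref{thm:twosided}}.
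\end{proposition}

\begin{proof}
One direction follows from Proposition \ref{prop:examples}(a). If $\mathcal V$ contains a non-modular lattice, it contains the pentagon $N_5=\{0,a,b,c,1\}$, where $a<b$. So it contains the sublattice
\[
L=\bigl(N_5\times\{1\}\bigr)\cup\{(0,0),(a,0)\}
\]
of $N_5\times\{0,1\}$. Write $x$ for $(x,1)$, and set $0'=(0,0)$ and $a'=(a,0)$. Let $\T=\{0',a',b\}$ and $\F=\{a',a,b,1\}$, so that $\Z=\{a',b\}$. These subcategories are monocoreflective and epireflective, respectively, with
\[
\begin{array}{c|ccccccc}
x&0'&a'&0&a&b&c&1\\\hline
t(x)&0'&a'&0'&a'&b&0'&b\\
f(x)&a'&a'&a&a&b&1&1
\end{array}
\]
The table shows that condition (c) of Theorem \ref{thm:twosided} holds. Condition (b) of Theorem \ref{thm:onesided} holds too, because $t(\F)\subseteq\Z$ and $\F$ is an up-set. But the $\Z$-prekernel of the unit $c\to1$ is $c\wedge b=0$, and $f(0)=a\notin\Z$. By Proposition \ref{prop:known}(a) and (c), $\F$ is not $\Z$-torsion-free.
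\end{proof}

\subsection{Groups}
The category of groups is balanced, so Theorem \ref{thm:completion} applies to every monocoreflective $\T$ and every epireflective $\F$. For instance, let $p$ be a prime, let $\T$ consist of the groups generated by elements of order $p$, and let $\F=\Z$ be the variety of elementary abelian $p$-groups. We obtain a pretorsion theory whose torsion-free objects are the groups in which any two elements of order $p$ commute. Its torsion objects are the groups whose largest quotient of that kind is an elementary abelian $p$-group.

\section{Final remarks. Related results in the literature.}

\begin{remark}
If $\C$ is abelian and $\Z=\{0\}$, then $k$ is the radical associated with $\F$, and $b(A)=A/k(k(A))$. The proof of Theorem \ref{thm:general} then becomes the classical argument that the radical of an extension-closed class is idempotent \cite{D}. The idea of retaining closure under extensions in a non-abelian setting, at the price of a side condition, comes from the pointed theories of Clementino, Dikranjan and Tholen \cite{CDT} and of Janelidze and Tholen \cite{JT}.
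\end{remark}

\begin{remark}
The closest non-pointed results are due to Mantovani and Messora. They show in \cite[Section 1]{MM} that a $\Z$-normal epireflective subcategory is torsion-free if and only if it is closed under $\Z$-extensions and the class of $\Z$-prekernels of the units is closed under $\Z$-normal quotients. Theorem \ref{thm:general}(c) is a statement of the same kind. In \cite[Section 3]{MM} they give sharper criteria, again for $\Z$-normal (co)reflective subcategories, when $\Z$ is monocoreflective in all of $\C$ and $\Z$-precokernels have suitable stability properties. Cappelletti and Montoli \cite{CM} work with a posetal monocoreflective $\Z$.

In Theorem \ref{thm:onesided}(b), normality is a conclusion, and the hypothesis on $\C$ does not involve $\Z$. This is what allows $\Z$ to vary in Section 5. On the other hand, we do not claim that prenormal or semi-abelian categories are modular, nor the categories of preordered sets and of topological spaces. For them we offer only Theorem \ref{thm:general}.
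\end{remark}

\begin{remark}
The pairs considered in Theorem \ref{thm:completion} are near-torsion theories in the sense of Gran and Janelidze \cite{GJ}. They turn any near-torsion theory into a pretorsion theory by restricting it to a suitable subcategory of $\C$. Theorem \ref{thm:completion} instead keeps $\C$ and $\Z$ fixed, and enlarges $\T$ and $\F$.
\end{remark}

\begin{remark}
Campanini and Fedele \cite{CF} construct pretorsion theories from two comparable torsion theories, and from a torsion theory and a Serre subcategory. In $\md\Lambda_n$ these constructions give at most exponentially many theories, whereas $g_{n+2}$ grows faster than any exponential.

Campanini, Fedele and Y\i ld\i r\i m \cite{CFY} study the lattice of monocoreflective subcategories of $\md\Lambda$, for a finite-dimensional algebra $\Lambda$. They use it, together with its dual, to build pretorsion theories, and they list those of $\md\Lambda_2$. Their lattice is the interval below $(\C,\C)$ in the lattice of Theorem \ref{thm:lattice}. They observe that the classical torsion classes do not in general form a sublattice of theirs. By Theorem \ref{thm:lattice} with $\Z=\{0\}$, the classical torsion theories do form a complete sublattice of the lattice of all pretorsion theories.
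\end{remark}

\end{document}
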